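Claude

*Autonomous unpublished manuscript*

UDC 550.38

# THE THRESHOLD OF CONVECTION IN A RAPIDLY ROTATING LAYER WITH RIGID INSULATING BOUNDARIES AND AN IMPOSED MAGNETIC FIELD: ASYMPTOTICS UNIFORM IN THE PRANDTL NUMBERS

We consider a conducting Boussinesq fluid heated from below between rigid insulating plates, with vertical rotation and a vertical magnetic field. An explicit asymptotic formula for the critical Rayleigh number is proved for $P\,Ta^{1/2}\to\infty$. It is uniform in the field strength and in the Prandtl numbers $0\le P_m\le P\le1$. In this limit, setting $P_m=0$ raises the threshold by a fraction not exceeding $0.385\,(P_m/P)^2$, and the exponent 2 cannot be improved. The dependence on $P$, by contrast, is strong in the regime of the Earth's core. At fixed rotation and field, the threshold has convergent expansions in the Prandtl numbers, possibly in fractional powers.

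*Key words:* magnetoconvection, Prandtl numbers, rapid rotation, monotonic and oscillatory instabilities, Ekman–Hartmann layer

Geodynamo models are run at Prandtl numbers far above those of the liquid core, so one needs to know which of their predictions are sensitive to these numbers. The simplest test is the onset of convection in a plane layer. It is governed by the Rayleigh number $R$, the Taylor number $Ta$, the Chandrasekhar number $Q$, and the kinematic and magnetic Prandtl numbers $P$ and $P_m$.

Podvigina [2011], continuing [Podvigina, 2010], computed the onset between rigid insulating plates for $Ta\le10^{10}$ and $Q\le2\cdot10^4$. For $P_m<P$, the critical values usually moved by less than 1% when $P_m$ changed by several orders of magnitude. They also depended little on $P$ below $10^{-2}$. She suggested that expansions in small Prandtl numbers converge, and that the insensitivity may persist under core conditions.

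For stress-free plates the dispersion relation is algebraic [Chandrasekhar, 1961]. Recent work on that case sets $P_m=0$ from the start [Horn, 2022; Calkins, 2026]. Rigid plates have been treated numerically [Aujogue, 2015] and by formal boundary-layer expansions, both without a field [Niiler, 1965; Clune, 1993; Tro, 2025] and with one [Eltayeb, 1972, 1975]. For small $P$ and no field, Zhang and Roberts [1997] described convection as an inertial wave whose Ekman friction matters at leading order, and Dawes [2001] studied joint limits $P\to0$, $Ta\to\infty$. Simitev and Busse [2009] treated buoyancy and Ohmic loss as perturbations of inertial waves in a sphere. Our physical picture comes from these works.

To our knowledge, the leading asymptotics for rigid plates has not been proved, and no formula uniform in $Q$, $P$ and $P_m$ has been given. We obtain such a formula, with no assumption on the wave number, frequency or vertical structure of the critical mode. It shows that the proposed extrapolation to the core is right for $P_m$ and wrong for $P$.

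## 1. Equations and parameters

The fluid occupies $0<z<1$. We write
$$\tau=Ta^{1/2},\qquad T=P\tau,\qquad q=P_m/P,$$
and assume $Q\ge0$, $0<P\le1$, $0\le q\le1$.

Perturbations of the state of rest are proportional to $e^{\lambda t+ikx}$, with $k>0$ and time in viscous units. Let $\theta$ be the temperature perturbation. Let $w,\zeta,b,j$ be the vertical components of velocity, vorticity, and the rescaled induced field and current. With $D=d/dz$, $L=k^2-D^2$, $\sigma=P_m\lambda$ and $c=Lb$, the linearised equations are
$$L(\lambda+L)w-\tau D\zeta-QDc=Rk^2\theta,\tag{1}$$
$$(\lambda+L)\zeta-\tau Dw-QDj=0,\tag{2}$$
$$(P\lambda+L)\theta=w,\qquad(\sigma+L)b=Dw,\qquad(\sigma+L)j=D\zeta.\tag{3}$$
On rigid, isothermal, insulating plates,
$$w=Dw=\zeta=\theta=j=0,\qquad Db(0)=kb(0),\quad Db(1)=-kb(1).\tag{4}$$
The critical number $R_{cr}$ is the infimum of those $R\ge0$ for which an eigenvalue with $\operatorname{Re}\lambda\ge0$ exists for some $k$.

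Expand $w,\theta,j$ in $\sqrt2\sin m_nz$ and $\zeta,b,c$ in $\sqrt2\cos m_nz$, where $m_n=\pi n$. By symmetry about the midplane, a mode can be taken to contain only odd or only even $n$. Sums run over this parity class, and a term with $n=0$ has weight $1/2$. Put
$$K_n=k^2+m_n^2,\qquad\eta_n=m_nK_n^{-1/2},\qquad a_n=K_n^{1/2}w_n,\qquad A_n=K_n+Q\eta_n^2,$$
$$S_n=\lambda+K_n+\frac{Qm_n^2}{K_n+\sigma},\qquad H_n=\frac{Rk^2}{K_n(K_n+P\lambda)},$$
$$(f,g,h)=2\sqrt2\,\big(-D^2w,\,-D\zeta,\,Db\big)\big|_{z=0}.$$
Integrating by parts and eliminating $\theta_n$ and $j_n$, we obtain
$$(\lambda+K_n-H_n)a_n+\tau\eta_n\zeta_n+Q\eta_nc_n=\eta_nf,\tag{5}$$
$$S_n\zeta_n-\tau\eta_na_n=g,\tag{6}$$
$$c_n=K_nb_n+h=\eta_na_n-\sigma b_n.\tag{7}$$
The boundary conditions on $Dw$, $\zeta$ and $b$ become
$$\sum\eta_na_n=0,\qquad\sum\zeta_n=0,\qquad h=4k\sum b_n.\tag{8}$$
Conversely, a solution of (5)–(8) with $a_n,\zeta_n,b_n=O(n^{-2})$ solves (1)–(4), since the terms with $f,g,h$ represent distributions supported on the plates.

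We use the norm and scalar product of $L^2(0,1)$, and $\|u\|_1^2=\|Du\|^2+k^2\|u\|^2$.

## 2. Stability of the state of rest

Define
$$F^s(k)=\frac{K_1}{k^2}\left(K_1^2+\pi^2Q+\frac{\pi^2\tau^2K_1}{K_1^2+\pi^2Q}\right),$$
$$F^o(k)=2(1+P)(1+y)\left(k^4+\gamma k^2+\frac{\pi^2Q}{1+q^2y}\right),\tag{9}$$
where
$$y=\left(\frac{\pi T}{(1+P)k^3}\right)^2,\qquad\gamma=2\operatorname{Re}\sqrt{Q+i\tau}.$$
The function $F^s$ is Chandrasekhar's stress-free monotonic curve. The three terms of (9) describe viscous loss in the bulk, friction in the Ekman–Hartmann layers [Gilman, 1968], and Ohmic loss. The first term alone gives Chandrasekhar's non-magnetic oscillatory asymptotics. Set
$$R^s=\min_kF^s,\quad R^o=\min_kF^o,\quad R^*=\min(R^s,R^o),\quad X=T^{2/3},\quad\rho=X^2+\tau^{1/2}X.$$

**Theorem.** *As $T\to\infty$, we have $R_{cr}/R^*\to1$ uniformly in $Q\ge0$, $0<P\le1$ and $0\le P_m\le P$.*

*If also $Q=O(\rho)$ and $\limsup R^o/R^s<1$, the critical modes are oscillatory, $\lambda=\pm i\omega$. Their wave number is asymptotic to the unique minimiser $k_o$ of $F^o$, and*
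$$\omega^2\sim\frac{1-P}{1+P}\,\frac{\pi^2\tau^2}{k_o^2}-k_o^4.$$

The proof occupies Sections 2–4. It suffices to treat an arbitrary sequence of parameters with $T\to\infty$, and we pass to subsequences freely. The notation $U\lesssim V$ means $U\le CV$ along the sequence, and $U\asymp V$ means $U\lesssim V\lesssim U$.

**The minimiser of $F^o$.** Write $k^4=\alpha y^{-2/3}$ and $\gamma k^2=\beta y^{-1/3}$, where $\alpha,\beta$ do not depend on $y$ or $q$. The equation $dF^o/dy=0$ reads
$$y^{-4/3}(1+q^2y)^2\left[\alpha y^{-1/3}(2-y)+\beta(1-2y)\right]=3\pi^2Q(1-q^2).\tag{10}$$
The bracket decreases strictly and is negative for $y>2$. The factor before it decreases on $(0,2]$. Hence there is exactly one root, also when one of $\alpha,\beta$ vanishes.

**Energy relations.** Multiply (1) by $\bar w$ and (2) by $\bar\zeta$, and integrate. With $E=\|w\|_1^2+\|\zeta\|^2$,
$$\lambda E+\|Lw\|^2+\|\zeta\|_1^2+Q\langle c,Dw\rangle-Q\langle Dj,\zeta\rangle=2i\tau\operatorname{Im}\langle Dw,\zeta\rangle+Rk^2\langle\theta,w\rangle.\tag{11}$$
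For $\operatorname{Re}\lambda\ge0$, equations (3) give
$$\operatorname{Re}\langle c,Dw\rangle\ge\|c\|^2,\qquad-\operatorname{Re}\langle Dj,\zeta\rangle\ge\|j\|_1^2,\qquad\operatorname{Re}\langle\theta,w\rangle\ge\|\theta\|_1^2,$$
with equalities if $\operatorname{Re}\lambda=0$. In particular $\|c\|\le\|Dw\|$, $\|Dj\|\le\|\zeta\|$ and $K_1\|\theta\|\le\|w\|$.

Such eigenvalues therefore satisfy $\operatorname{Re}\lambda\le R$ and $|\operatorname{Im}\lambda|\le\tau+Q+R$, and there are none at $R=0$. By continuity in $R$, the number $R_{cr}$ is the infimum of $R$ over *neutral* modes, those with $\lambda=i\omega$, $\omega\ge0$.

A neutral mode has $\theta\ne0$ by (11). We normalise it by $k\|\theta\|_1=1$ and put
$$s=P\omega,\qquad x_n=\frac s{K_n},\qquad p_n=k^2K_n|\theta_n|^2=\frac{k^2|w_n|^2}{K_n(1+x_n^2)},\qquad d_n=|\zeta_n|^2\operatorname{Re}S_n.$$
Then $\sum p_n=1$, and the real part of (11) is
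$$\begin{aligned}R&=\|Lw\|^2+Q\|c\|^2+\|\zeta\|_1^2+Q\|j\|_1^2\\&=\sum\frac{K_n}{k^2}(K_n^2+s^2)p_n+Q\|c\|^2+\sum d_n.\end{aligned}\tag{12}$$
Since $\operatorname{Im}\langle\theta,w\rangle\le0$, the imaginary part gives $(\omega-\tau)E\le Q(\|c\|\|Dw\|+\|Dj\|\|\zeta\|)$. As $E\le R$, it follows that
$$\omega\le\tau+Q,\qquad(\omega-\tau)E\le Q^{1/2}R.\tag{13}$$
Also $R\ge K_1^3/k^2$. Thus the parameters $(k,\omega,R)$ of neutral modes with bounded $R$ form a compact set, and $R_{cr}$ is attained.

Finally, $|\sigma|\le s$ and the Cauchy inequality give
$$\operatorname{Re}S_n\ge\frac{A_n}{1+x_n^2},\qquad|S_n-i\omega|^2\le A_n\operatorname{Re}S_n\le A_n^2.\tag{14}$$

**Lemma 1.** *Every neutral mode satisfies $\|c\|^2\ge\pi^2K_1/k^2$. In particular, $R_{cr}\ge\pi^2Q$.*

*Proof.* Let $l\in\{1,2\}$ be the least positive index of the parity class. Then
$$\|Dw\|^2=\sum m_n^2(K_n^2+s^2)|\theta_n|^2\ge(K_l^2+s^2)\frac{m_l^2}{K_lk^2}.\tag{15}$$

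If $l=1$, then $b$ has zero mean, so $\langle Lb,b\rangle\ge K_1\|b\|^2$ and $\|c\|\ge K_1\|b\|$. Therefore
$$\|Dw\|^2=\|c\|^2+|\sigma|^2\|b\|^2\le(1+s^2/K_1^2)\|c\|^2,$$
and (15) gives the claim.

If $l=2$, let $\tilde b$ be $b$ minus its mean. By parity, $\|D^2b\|\ge\pi\|Db\|\ge2\pi^2\|\tilde b\|$. The boundary terms in $\|Lb\|^2$ are nonnegative by (4), so
$$\|c\|^2\ge\|D^2b\|^2+2k^2\|Db\|^2+k^4\|b\|^2\ge K_1K_2\|\tilde b\|^2.$$
Since $Dw$ has zero mean, $\|Dw\|\le\|c\|+s\|\tilde b\|$. Hence $\|Dw\|^2\le2(K_2^2+s^2)\|c\|^2/(K_1K_2)$, and (15) again suffices. ∎

**Monotonic instability.** Fix a smooth $\chi_0$ supported in $[0,1/2)$, with $\chi_0(0)=0$ and $\chi_0'(0)=1$. Put $\chi_\delta(z)=\delta\chi_0(z/\delta)$, so that $\|D^i\chi_\delta\|\asymp\delta^{3/2-i}$.

For $\lambda=0$ we have $c=Dw$, and eliminating $\theta,j,\zeta$ leaves a self-adjoint problem for $w$. Its least eigenvalue $R$ is
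$$\min_{w\in H_0^2}\frac{\|Lw\|^2+Q\|Dw\|^2+\tau\langle\zeta,Dw\rangle}{k^2\sum|w_n|^2/K_n}.$$
By (2), $\tau\langle\zeta,Dw\rangle=\sum A_n|\zeta_n|^2$. The Cauchy inequality then bounds the numerator by
$$\mathcal N[w]=\sum\left(K_n^2+Qm_n^2+\tau^2m_n^2/A_n\right)|w_n|^2.$$
Take $w=\sin\pi z-\varphi$, where $\varphi=\pi\chi_\delta(z)+\pi\chi_\delta(1-z)$ and $\delta=(\tau+Q+k^2)^{-1/2}$. Since $m_n^2\le A_n$, we have $\mathcal N[\varphi]\lesssim\delta^{-1}$. On the other hand,
$$2\mathcal N[\sin\pi z]=K_1A_1+\pi^2\tau^2/A_1\gtrsim\delta^{-2}.$$
Keeping only $n=1$ in the denominator, we obtain
$$R_{cr}\le(1+O(\tau^{-1/4}))R^s.\tag{16}$$

If $Q/\tau\to\infty$, taking $k$ large and fixed shows that $R^s\sim\pi^2Q$. Since $R^o\ge2\pi^2Q$, Lemma 1 and (16) prove the theorem in this case.

**From now on $Q/\tau\to\Lambda<\infty$.** Then $\gamma\asymp\tau^{1/2}$, and
$$R^s\lesssim\tau^{4/3},\qquad QR^s\lesssim\tau^2,\qquad R^o\asymp Q+\rho.\tag{17}$$
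The first two bounds follow by taking $k=\tau^{1/3}$ and $k=1$. The third follows from $\alpha+\beta\asymp\rho$.

If $Q\lesssim\rho$, the minimiser of $F^o$ has $y\asymp1$. If $Q/\rho\to\infty$, then $X^2=o(\tau)$, so $P\to0$; taking $y$ small and fixed then gives $R^o\sim2\pi^2Q$. In both cases $R^o$ is approached, to any prescribed relative accuracy, at wave numbers with $k^3\asymp T$.

## 3. Oscillatory instability

In this section we assume
$$k^3\asymp T,\qquad0\le R\lesssim k^2\Gamma,\qquad k\lambda/\tau\to\ell\ne0,\quad\operatorname{Re}\ell\ge0,\tag{18}$$
where $\ell$ is finite and $\Gamma=k^2+\gamma+Q/k^2$. Then $k\to\infty$, $k^3\lesssim\tau$ and $|H_n|\lesssim\Gamma\lesssim\tau/k$. Both $P\lambda$ and $\sigma$ are $O(k^2)$, with real parts at least $-o(k^2)$.

Eliminating $c_n$ from (5)–(7) gives
$$M_n\binom{a_n}{\zeta_n}=\binom{\eta_n\left(f-\frac{Q\sigma h}{K_n+\sigma}\right)}{g},\qquad M_n=\begin{pmatrix}S_n-H_n&\tau\eta_n\\-\tau\eta_n&S_n\end{pmatrix}.\tag{19}$$
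For each fixed $n\ge1$ we have $k^2\tau^{-2}\det M_n\to m_n^2+C_0$, where $C_0$ is independent of $n$. Call $n$ *resonant* if this limit is zero. At most one index is resonant.

**Lemma 2.** *Assume (18). Fix $N\ge1$, and suppose that no other index of its parity is resonant. In this parity class the eigenvalue problem is equivalent to*
$$(S_N-H_N)(S_N+2\gamma)+\tau^2\eta_N^2=\varepsilon(\lambda),\qquad\varepsilon=o(\Gamma\tau/k),\tag{20}$$
*where $\varepsilon$ is holomorphic in $\lambda$.*

*Proof.* Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. We first show that
$$\|M_n^{-1}\|\lesssim(K_n+\tau\eta_n)^{-1}\qquad(n\ge1,\ n\ne N).\tag{21}$$
The numbers $S_n-\lambda$ lie in a fixed sector $|\arg|\le\phi_0<\pi/2$ and have modulus at least $K_n$. So the normal matrix $(S_n-\lambda)I+\tau\eta_nJ$ obeys (21). It differs from $M_n$ by $O(\tau/k)$, which is absorbed when $n$ exceeds a fixed large number. For the remaining $n$, the entries of $M_n$ are $O(\tau/k)$ and $|\det M_n|\gtrsim\tau^2/k^2$. This proves (21). For $n=0$, equation (6) gives $\zeta_0=O(k/\tau)g$.

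Solve (19) for $n\ne N$, and substitute the result and $b_n=(\eta_na_n-h)/(K_n+\sigma)$ in (8). Since $\eta_n\|M_n^{-1}\|\lesssim1/\tau$ and $\sum K_n^{-1}\lesssim1/k$, we find
$$G\binom fg+O(k)h=-\binom{\eta_Na_N}{\zeta_N},\qquad Bh+O(\tau^{-1})\binom fg=O(k^{-2})a_N.\tag{22}$$
Here
$$G=\sum_{n\ne0,N}\operatorname{diag}(\eta_n,1)\,M_n^{-1}\operatorname{diag}(\eta_n,1)+O(k/\tau),$$
$$B=1+4k\sum\frac1{K_n+\sigma}+4k\sum_{n\ne0,N}\frac{Q\sigma\eta_n^2(M_n^{-1})_{11}}{(K_n+\sigma)^2}.$$

*The limit of $G$.* Terms with $m_n\le k$ contribute $O(k\tau^{-1}\log k)=o(\tau^{-1/2})$. The others are bounded by $C/(m_n^2+\tau)$. When $m_n\tau^{-1/2}\to\xi>0$, we have $\eta_n\to1$ and $M_n/\tau\to(\xi^2+\Lambda)I+J$. The spacing of the $m_n$ is $2\pi$, so dominated convergence gives
$$\tau^{1/2}G\to\frac1{2\pi}\int_0^\infty\big((\xi^2+\Lambda)I+J\big)^{-1}d\xi=\frac14(\Lambda I+J)^{-1/2}.$$

*The limit of $B$.* Its summands are $O(k/K_n)$. Let $\sigma/k^2\to t$, so that $\operatorname{Re}t\ge0$. When $m_n/k\to\xi>0$, put
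$$u=\frac t{1+\xi^2},\qquad\eta^2=\frac{\xi^2}{1+\xi^2},\qquad e=\Lambda^2\eta^2.$$
Then $M_n/\tau\to\Lambda\eta^2(1+u)^{-1}I+\eta J$, and
$$B\to B_0=1+\frac2\pi\int_0^\infty\frac{\Phi\,d\xi}{1+\xi^2},\qquad\Phi=\frac{e+1+u}{e+(1+u)^2}.$$
If $t=0$, then $B_0=2$. Otherwise
$$\frac1{u\Phi}=\frac1u+\frac{1+u}{e+1+u}$$
has positive real part, and so does $tB_0=t+\frac2\pi\int u\Phi\,d\xi$. In either case $B_0\ne0$.

In the unknowns $(\tau^{-1/2}f,\tau^{-1/2}g,kh)$, system (22) therefore has an invertible block-triangular limit, because $k=o(\tau^{1/2})$. With $U=(a_N,\zeta_N)$, its solution satisfies
$$\tau^{-1/2}\binom fg=-4(\Lambda I+J)^{1/2}\binom0{\zeta_N}+o(|U|),\qquad kh=o(|U|).$$
The diagonal entries of $(\Lambda I+J)^{1/2}$ equal $\operatorname{Re}\sqrt{\Lambda+i}$, and $\eta_N=O(1/k)$. Hence the right side of (19) for $n=N$ is $(0,-2\gamma\zeta_N)^{\mathsf T}+o(\Gamma|U|)$.

The determinant of this $2\times2$ system gives (20). All the eliminations are holomorphic in $\lambda$ and reversible, and (21) provides the required decay of the coefficients. ∎

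The lemma holds for every admissible sequence of $\lambda$. Its estimate is therefore uniform on the discs used below.

Let $F_N^o$ denote (9) with $y$ replaced by $N^2y$ and the numerator $\pi^2Q$ by $N^2\pi^2Q$. For $k^3\asymp T$ we have $F_N^o\asymp k^2\Gamma$, and $\liminf F_N^o/F^o>1$ if $N\ge2$.

**Lemma 3.** *(a) Neutral modes obeying (18) satisfy, for some fixed $N\ge1$,*
$$R\sim F_N^o(k),\qquad\omega^2\sim\frac{1-P}{1+P}\,\frac{m_N^2\tau^2}{k^2}-k^4.$$
*(b) If $k^3\asymp T$ and $R=(1+\delta)F^o(k)$ with fixed $\delta>0$, then for large $T$ there is an eigenvalue with $\operatorname{Re}\lambda>0$.*

*Proof.* In (a), let $N$ be the resonant index of the mode's parity class, or any index of that class if none is resonant. In (b), take $N=1$.

*Suppose $P\to0$.* Then $\Gamma=o(\tau/k)$. With $W=S_N+\gamma-H_N/2$, equation (20) becomes $W^2+\tau^2\eta_N^2=o(\Gamma\tau/k)$. In the upper half-plane this means $W=i\tau\eta_N+o(\Gamma)$. Thus $\lambda\sim im_N\tau/k$ and $P\lambda\sim iNy^{1/2}k^2$. Taking the real part of $W$ gives
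$$\operatorname{Re}\lambda=\frac{R-F_N^o(k)}{2k^2(1+N^2y)}+o(\Gamma).\tag{23}$$
This proves (a).

For (b), consider the disc $|\lambda-i\tau\eta_1|\le C\Gamma$, on which only $n=1$ is resonant. There the difference of the two sides of (20) is $2i\tau\eta_1(\lambda-i\tau\eta_1+O(\Gamma))$. For large $T$ the implied constant is independent of $C$. For large $C$, Rouché's theorem gives a root, and its real part is positive by (23).

*Suppose $P$ has a positive limit.* Then $\gamma$ and $Q/k^2$ are $o(k^2)$. Put $Z=\lambda/k^2$, $r=\lim R/k^4$ and $v=\lim m_N^2\tau^2/k^6$. The limit of (20), multiplied by $1+PZ$, is Chandrasekhar's cubic
$$PZ^3+(1+2P)Z^2+(2+P+Pv-r)Z+(1+v-r)=0.$$
Its Hurwitz determinant is $(1+P)(r_0-r)$, where
$$r_0=2(1+P)+\frac{2P^2v}{1+P}=\lim\frac{F_N^o}{k^4}.$$
A nonzero imaginary root requires $r=r_0$ and $-Z^2=v(1-P)/(1+P)-1$. This proves (a).

If $r>r_0$, the cubic has a root with $\operatorname{Re}Z>0$. On a small disc about it, no index other than $N=1$ can be resonant. Rouché's theorem gives (b). ∎

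Lemma 3(b), (16) and the last paragraph of Section 2 yield
$$R_{cr}\le(1+o(1))R^*.\tag{24}$$

## 4. Selection of the critical mode

It remains to show that no other mode becomes unstable earlier. Take any sequence of normalised neutral modes with $R\le2R^*$. By (12), (13) and (17),
$$k^4\le R\lesssim\tau^{4/3},\qquad QR\lesssim\tau^2,\qquad R\lesssim Q+\rho,\qquad\omega\lesssim\tau.\tag{25}$$
We first bound the wall stresses, and then show that finitely many harmonics carry almost all of $\sum p_n$.

**Lemma 4.** $\|L\zeta\|^2\lesssim\tau R$ *and* $|f|^2+|g|^2\lesssim\tau^{1/2}R$.

*Proof.* Multiply (2) by $L\bar\zeta$, integrate and take the real part. Since $\langle Dw,L\zeta\rangle=-\langle Lw,D\zeta\rangle$, equation (12) gives
$$\|L\zeta\|^2\le\tau R+(QR)^{1/2}\|L\zeta\|.$$
This proves the first bound. The bound on $g$ follows from $\|D^2\zeta\|\le\|L\zeta\|$ and $|D\zeta(0)|^2\le\|D\zeta\|^2+2\|D\zeta\|\|D^2\zeta\|$.

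Testing (1) with $\chi=\chi_\delta$, $\delta=\tau^{-1/2}$, gives
$$|D^2w(0)|\le\|Lw\|\big(\|L\chi\|+\omega\|\chi\|\big)+\tau\|D\zeta\|\|\chi\|+Q\|c\|\|D\chi\|+Rk^2\|\theta\|\|\chi\|.$$
By (12), (25) and $k^2\|\theta\|\le1$, each term is $O(\tau^{1/4}R^{1/2})$. ∎

**Lemma 5.** *If $Q\lesssim\rho$, then $\sum(K_n+s)p_n\lesssim X$, and $k^2|\zeta_n|^2\lesssim X(X+K_n)$ uniformly in $n\ge1$.*

*Proof.* If $X\ge\tau^{1/2}$, then $R\lesssim X^2$, and both bounds follow from (12).

Otherwise $R\lesssim\tau^{1/2}X\le\tau$. Here the loss in the boundary layers must be used, and we detect it with a multiplier of Rellich type. Let $\hat z=z-1/2$. Take the scalar products of (1) with $\hat z\zeta$ and of (2) with $\hat zLw$, add them, and take the real part. The terms containing $i\omega$ cancel. The Coriolis terms give
$$\frac\tau2\left(k^2\|w\|^2+\|\zeta\|^2-\|Dw\|^2\right).$$
The remaining terms are bounded, up to constants, as follows:

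- the viscous terms by $\|Lw\|(\|L\zeta\|+\|D\zeta\|)+|f||g|$, after two integrations by parts;
- the magnetic terms by $Q\|c\|\|D\zeta\|+Q\|Dj\|\|Lw\|\lesssim Q^{1/2}R$;
- the buoyancy term by $Rk^2\|\theta\|\|\zeta\|\le R^{3/2}$.

Each is $O(\tau^{1/2}R)$. Therefore
$$k^2\|w\|^2+\sum\left(|\zeta_n|^2-m_n^2|w_n|^2\right)\lesssim\tau^{-1/2}R.\tag{26}$$

To control the negative summands, write (2) as $\tau Dw=i\omega\zeta+\psi$. Here $\psi=L\zeta-QDj$, so $\|\psi\|\lesssim(\tau R)^{1/2}$. Then
$$m_n|w_n|-|\zeta_n|\le\tau^{-1}\big((\omega-\tau)_+|\zeta_n|+|\psi_n|\big),$$
and (13) gives
$$\sum\left(m_n^2|w_n|^2-|\zeta_n|^2\right)_+\le\frac2\tau\|Dw\|\big((\omega-\tau)_+\|\zeta\|+\|\psi\|\big)\lesssim\tau^{-1/2}R.$$
Adding this to (26), we obtain
$$k^2\|w\|^2+\sum\left(|\zeta_n|^2-m_n^2|w_n|^2\right)_+\lesssim X.$$
The two claims now follow from
$$k^2|w_n|^2=K_n(1+x_n^2)p_n\ge\tfrac12(K_n+s)p_n,$$
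$$\frac{k^2}{K_n}|\zeta_n|^2\le k^2|w_n|^2+\left(|\zeta_n|^2-m_n^2|w_n|^2\right)_+.\qquad∎$$

Since $\omega/\tau=K_nx_n/T$ and $T^2=X^3$, Lemma 5 implies, for $Q\lesssim\rho$,
$$\frac{k^2\omega^2|\zeta_n|^2}{\tau^2K_n(1+x_n^2)}\lesssim\frac{K_n(X+K_n)}{X^2}\,\frac{x_n^2}{1+x_n^2}.\tag{27}$$

**Lemma 6.** $\sum_{n>n_0}p_n\to0$ *as $n_0\to\infty$, uniformly along the sequence.*

*Proof.* Suppose $Q\lesssim\rho$. By (6), (12) and (14),
$$\tau^2m_n^2|w_n|^2\le3\left(\omega^2|\zeta_n|^2+A_nR+|g|^2\right).$$
Let $\mu\ge1$ and $K_n\le\mu X$. Since $X\le\tau^{2/3}$, (25) and Lemma 4 give $A_nR+|g|^2\lesssim\mu\tau^2$. With (27), this yields $p_n\lesssim\mu^2/n^2$. By Lemma 5, the indices with $K_n>\mu X$ contribute $O(1/\mu)$. The tail is thus $O(\mu^2/n_0+1/\mu)$, and we take $\mu=n_0^{1/3}$.

Suppose $Q/\rho\to\infty$. Then $R\lesssim Q$, so $\|c\|\lesssim1$. Conditions (4) give $Db(0)=\frac12\int_0^1e^{-kz}c\,dz$, so $|h|\lesssim1$. By (7), $m_n|w_n|\le(1+x_n)(|c_n|+|h|)$. Hence $p_n\lesssim n^{-2}$. ∎

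**Completion of the proof.** Pass to a subsequence on which the parity is fixed and every $p_n$ converges. By Lemma 6 the limits sum to 1. Call $n$ *essential* if its limit is positive.

For essential $n$ we have $|w_n|^2\gtrsim1+x_n^2$, whereas $|g|\lesssim\tau^{11/12}$. Thus (6) gives
$$S_n\zeta_n=(1+o(1))\,\tau m_nw_n.\tag{28}$$
Note also that $A_1\le A_n\le n^2A_1$. There are three cases.

*Case 1: $\omega/A_1\to0$.* By (14), $|S_n|\le(1+o(1))A_n$. For essential $n$, (14) and (28) then give
$$d_n\ge(1-o(1))\frac{\tau^2m_n^2K_n}{k^2A_n}\,p_n.$$
The factor $m_n^2K_n/A_n=(m_n^{-2}+QK_n^{-2})^{-1}$ increases with $n$. From (12) and Lemma 1,
$$R\ge\frac{K_1^3}{k^2}+\pi^2Q\frac{K_1}{k^2}+(1-o(1))\frac{\pi^2\tau^2K_1}{k^2A_1}\ge(1-o(1))R^s.$$

*Case 2: $\omega\gtrsim A_1$ and $Q/\rho\to\infty$.* Here $R\lesssim Q$. Fix an essential $n$, and note that $|H_na_n|^2\le R^2/K_n\lesssim A_nR$. Equations (5), (6), (12), (14) and Lemma 4 give
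$$|i\omega a_n+\tau\eta_n\zeta_n|^2+|i\omega\zeta_n-\tau\eta_na_n|^2\lesssim(\tau^{1/2}+A_n)R.$$
By (12), $K_n\lesssim R^{1/2}\lesssim\tau^{1/2}$. Also $|\tau\eta_na_n|^2\gtrsim\tau^2(1+x_n^2)$. So the right side, divided by $|\tau\eta_na_n|^2$, is at most a constant times
$$\tau^{-1/2}+\frac{(Q/\tau)^2}{K_n(1+x_n^2)}.$$
This tends to zero. Indeed, $Q/K_n\lesssim\omega=K_nx_n\tau/T$, and therefore $(Q/\tau)^2\lesssim(Q/\tau)^{1/2}\lesssim K_n(x_n/T)^{1/2}$.

With $\nu=\omega/(\tau\eta_n)$, it follows that $|\zeta_n/a_n|=\nu+o(1)$ and $\nu|\zeta_n/a_n|\to1$. Hence $|\zeta_n|\sim|a_n|$, and (14) gives $d_n\ge(1-o(1))\pi^2Qp_n$. By (12) and Lemma 1,
$$R\ge(2-o(1))\pi^2Q=(1-o(1))R^o.$$

*Case 3: $\omega\gtrsim A_1$ and $Q\lesssim\rho$.* Fix an essential $n$. Lemma 5 gives $K_n+s\lesssim X$, and (28) gives $\tau|w_n|\lesssim\omega|\zeta_n|$. By (27),
$$1\lesssim p_n\lesssim\frac{K_n}X\,\frac{x_n^2}{1+x_n^2}.$$
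Thus $K_n\asymp s\asymp X$, that is, $k^3\asymp T$ and $\omega\asymp\tau/k$. Also $R\lesssim\rho\lesssim k^2\Gamma$. So (18) holds, and Lemma 3(a) gives $R\sim F_N^o(k)\ge R^o$.

In every case $R\ge(1-o(1))R^*$. Together with (24), this proves the first assertion of the theorem.

Under the hypotheses of the second assertion, critical modes can only fall under Case 3, and $F_N^o(k)\sim R^o$ forces $N=1$. As a function of $y$, the ratio $F^o/\rho$ converges along a subsequence to a function of the same form. Its minimiser is unique by (10), so $k\sim k_o$. Lemma 3(a) gives the frequency. ∎

## 5. Dependence on the Prandtl numbers

At given $Ta$ and $Q$, let
$$\Delta=\frac{R_{cr}(P,0)}{R_{cr}(P,P_m)}-1$$
be the relative error made by setting $P_m=0$.

**Corollary 1.** *As $T\to\infty$, uniformly in $Q\ge0$ and $0\le P_m\le P\le1$,*
$$-o(1)\le\Delta\le\frac2{3\sqrt3}\left(\frac{P_m}P\right)^2+o(1).$$
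*For each $q\in(0,1]$ there is a sequence with $T\to\infty$ and $\liminf\Delta\ge q^2/10$. For $q=1$ there is one with $\liminf\Delta\ge4/27$.*

*Proof.* The number $R^s$ is independent of $q$, and $R^o$ does not increase with $q$. This gives the lower bound.

Let $y$ minimise $F^o$ for the given $q$, and put $u=1+q^2y$. Evaluating $F^o$ for $q=0$ at $yu^{-3/2}$ gives
$$\frac{R^o(0)}{R^o(q)}\le\frac{u+yu^{-1/2}}{1+y}.$$
For fixed $y$, the right side is convex in $q^2$ and equals 1 at $q=0$. At $q=1$ it equals $1+y(1+y)^{-3/2}\le1+2/(3\sqrt3)$. This gives the upper bound.

For the examples, take $P=\tau^{-1/2}$ and $Q=C\tau^{5/6}$. Then $\alpha=o(\beta)$ and $R^o\asymp\tau^{5/6}$. The inequality of the means gives $R^s\ge\tau$, so $R^*=R^o$ for large $\tau$.

Fix $y\in(0,1/2]$ and put $u=1+q^2y$. By (10), we can choose $C$ so that the minimiser for $q=0$ tends to $yu^{-3}$. Using $y$ as a trial value for the given $q$, we get
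$$\liminf(1+\Delta)\ge\frac{u+yu^{-2}}{1+y}\ge1+q^2\,\frac{y(1-2y)}{1+y}.$$
Take $y=1/4$ in the last expression, or $y=1/2$ and $q=1$ in the middle one. ∎

Thus, for large $T$, the 1% rule of [Podvigina, 2011] holds at every field strength if $P_m\le0.16P$. It can fail once $P_m\ge P/3$.

The theorem and (17) also give the dependence on $P$.

**Corollary 2.** *For large $T$, uniformly in the same range,*
$$R_{cr}\asymp\min\left(R^s,\ Q+P^{2/3}Ta^{7/12}+P^{4/3}Ta^{2/3}\right).$$

For illustration, take the core values quoted in [Podvigina, 2011]: $Ta=10^{24}$, $Q=10^{10}$, $P_m=10^{-8}$. Then $R^s\approx3.9\cdot10^{15}$. Substitution in (9) gives $R^o\approx4.4\cdot10^{14}$ for $P=10^{-2}$, and $R^o\approx3.1\cdot10^{13}$ for $P=10^{-3}$. The leading-order threshold therefore changes about fourteenfold over the interval of $P$ where it is nearly constant at moderate rotation. Without the boundary-layer term, the last value would be about $1.8\cdot10^{13}$.

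We finally consider small Prandtl numbers at fixed rotation and field.

**Proposition.** *Fix $Ta$ and $Q$. Let $(P,P_m)=(\epsilon,q\epsilon)$ with fixed $q\in[0,1]$, or $(P,P_m)=(P_0,\epsilon)$ with fixed $P_0\in(0,1]$. There is an integer $d\ge1$ such that, for all sufficiently small $\epsilon>0$, $R_{cr}$ is the sum of a convergent power series in $\epsilon^{1/d}$.*

*Proof.* The exact monotonic threshold does not depend on the Prandtl numbers and bounds $R_{cr}$ from above. By (12) and (13), neutral modes at or below it have $(k,\omega,R)$ in a fixed compact box with $k>0$.

These modes are the zeros of the characteristic determinant of (1)–(4), which is analytic in $(k,\omega,R,\epsilon)$, including at $\epsilon=0$. They thus form a compact semianalytic set. The graph of $R_{cr}(\epsilon)$ is the lower boundary of its projection on the $(\epsilon,R)$ plane, and is therefore subanalytic. A bounded subanalytic function of one variable has a convergent Puiseux expansion on some interval $(0,\epsilon_0)$; see [Bierstone, 1988]. ∎

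## Conclusion

For $P_m\le P\le1$ and $P\,Ta^{1/2}\to\infty$, the threshold between rigid insulating plates is asymptotic to $\min(R^s,R^o)$ at every field strength. At leading order the magnetic Prandtl number enters only through $(P_m/P)^2$. This justifies the approximation $P_m=0$ for the linear threshold when $P_m\ll P$, as in the core. The weak dependence on $P$ found at moderate rotation does not extend to the core regime.

The theorem gives no rate of convergence, so the numbers in Section 5 are leading-order values. The Proposition does not exclude fractional powers or bound the coefficients. We have not treated the Küppers–Lortz instability of the emerging rolls.
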